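\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mad}{mad}
\newcommand{\chidp}{\chi_{\mathrm{DP}}}
\newcommand{\eps}{\varepsilon}

\title{\bf Tight upper bound on the list chromatic number\\ of the square of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{square} $G^2$ of a graph $G$ is obtained from $G$ by joining all pairs of vertices at distance two. Coloring it takes at least $\Delta(G)+1$ colors. Bonamy, L\'ev\^eque, and Pinlou conjectured that, for each positive integer $c$ and each $m<4-\frac{2}{c+1}$, lists of size $\Delta(G)+c$ suffice whenever $\mad(G)\le m$ and $\Delta(G)$ is large. They proved the case $c=1$, and Yancey obtained the conclusion for $c\ge3$ and $m<4-\frac{4}{c+1}$. We prove the conjecture for every $c$, in the stronger setting of correspondence coloring. It follows that, for $2\le m<4$ and all large $D$,
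\[
\max\{\chi_\ell(G^2): \mad(G)\le m,\ \Delta(G)\le D\}=D+\left\lfloor\frac{2}{4-m}\right\rfloor .
\]
The maximum is the same for the clique number and for the chromatic number.
\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. Two distinct vertices are adjacent in the \emph{square} $G^2$ of a graph $G$ when a path of length one or two joins them in $G$. We write $\omega$, $\chi$, and $\chi_\ell$ for the clique number, the chromatic number, and the list chromatic number. Every closed neighborhood $N_G[v]$ is a clique in $G^2$, so $\chi(G^2)\ge\Delta(G)+1$.

\medskip
Much of the work on coloring squares starts from the conjecture of Wegner~\cite{Wegner} that $\chi(G^2)\le\lfloor\frac32\Delta(G)\rfloor+1$ for planar graphs with $\Delta(G)\ge8$. Havet, van den Heuvel, McDiarmid, and Reed~\cite{HHMR} proved it asymptotically, and a recent preprint~\cite{W26} gives a proof for large maximum degree. We refer to~\cite{Cranston} for a survey.

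\medskip
A natural substitute for planarity is a bound on the \emph{maximum average degree} $\mad(G)$, the largest average degree of a nonempty subgraph of $G$. Here the value $4$ is critical. Hocquard, Kim, and Pierron~\cite{HKP} found $2$-degenerate graphs, which have $\mad(G)<4$, whose squares contain cliques of size $\frac52\Delta(G)$. Cranston and Yu~\cite{CY} showed that this is the largest possible clique size up to an additive constant. Kim and Lian~\cite{KL} removed the constant for $2$-degenerate graphs of large maximum degree.

When $\mad(G)$ stays away from $4$, far fewer colors are needed.

\begin{theorem}[\cite{BLP}]\label{thm:BLP}
For every $m<4$ there is a constant $c$ such that $\chi_\ell(G^2)\le\Delta(G)+c$ whenever $\mad(G)\le m$ and $\Delta(G)$ is sufficiently large. If $m<3$, then one may take $c=1$.
\end{theorem}

Bonamy, L\'ev\^eque, and Pinlou also predicted the exact relation between $m$ and $c$.

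\begin{conjecture}[\cite{BLP}, see also \cite{Yancey}]\label{conj}
Let $c$ be a positive integer and let $m<4-\frac{2}{c+1}$. If $\mad(G)\le m$ and $\Delta(G)$ is sufficiently large in terms of $c$ and $m$, then $\chi_\ell(G^2)\le\Delta(G)+c$.
\end{conjecture}

For $c=2$, the same authors proved the bound $\Delta(G)+2$ when $\mad(G)<3$ and $\Delta(G)\ge17$~\cite{BLP2}. Bonamy, Cranston, and Postle~\cite{BCP} proved it for planar graphs of girth at least five and large maximum degree; these graphs have $\mad(G)<\frac{10}{3}$. For general $c$, the best result we know of is due to Yancey.

\begin{theorem}[\cite{Yancey}]\label{thm:Yancey}
Let $c\ge3$ be an integer and let $m<4-\frac{4}{c+1}$. If $\mad(G)\le m$ and $\Delta(G)$ is sufficiently large, then $\chi_\ell(G^2)\le\Delta(G)+c$.
\end{theorem}

As $m$ approaches $4$, Theorem~\ref{thm:Yancey} uses about twice the conjectured number of additional colors. To our knowledge, Conjecture~\ref{conj} has been open for every $c\ge2$.

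\medskip
We prove the conjecture for all $c$. Our result holds for the correspondence chromatic number $\chidp$ (Definition~\ref{def:cover}), which is at least $\chi_\ell$.

\begin{theorem}\label{thm:Main}
For every $\eps>0$ there is a constant $D_0$ with the following property. Let $c\ge1$ and $D\ge D_0$ be integers. If $G$ is a graph with $\Delta(G)\le D$ and
\[
\mad(G)\le 4-\frac{2}{c+1}-\eps,
\]
then $\chidp(G^2)\le D+c$.
\end{theorem}

The proof gives $D_0=8\lceil 32/\eps\rceil^{9}$, which does not depend on $c$. Construction~\ref{con} shows that the theorem fails for $\eps=0$ and every $c$. Together they determine the extremal value for all $m$ in $[2,4)$.

\begin{corollary}\label{cor}
Let $2\le m<4$ and let $D$ be sufficiently large. Over all graphs $G$ with $\mad(G)\le m$ and $\Delta(G)\le D$, each of $\omega(G^2)$, $\chi(G^2)$, $\chi_\ell(G^2)$, and $\chidp(G^2)$ has maximum value $D+\lfloor\frac{2}{4-m}\rfloor$.
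\end{corollary}

Our plan resembles the treatment of a clique $S$ of $G^2$ by Kim and Lian~\cite{KL}, which builds on~\cite{CY}. They keep only the edges that meet $S$, attach all but a few vertices of $S$ to vertices of very large degree, and then count exactly the middle vertices needed to supply the remaining adjacencies. We use their first step for a color-critical set $S$. The main new ingredient is Lemma~\ref{lem:cliques}, which shows that a bounded number of edges per vertex between large cliques does not obstruct coloring. It lets us count only the adjacencies to earlier vertices in a suitable order, and so no adjacency is counted from both ends.

\medskip
Section~\ref{sec:prelim} contains the extremal graphs and the tools we use. Section~\ref{sec:proof} proves Theorem~\ref{thm:Main}, and Section~\ref{sec:remark} gives the corresponding result for injective coloring.

\section{Preliminaries}\label{sec:prelim}

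We begin with the lower bound. Examples of this kind motivated Conjecture~\ref{conj} in~\cite{BLP}, and we include the verification for completeness.

\begin{construction}\label{con}
Let $a\ge0$ and $D\ge a+2$ be integers. The graph $G_{a,D}$ is built in three steps.
\begin{enumerate}[(1)]
\item Take a star with center $u$ and leaves $x_1,\dots,x_{D-1},z$.
\item Add vertices $w_1,\dots,w_a$, each adjacent to $z$.
\item For $1\le i\le D-1$ and $1\le j\le a$, add a vertex $y_{ij}$ adjacent to $x_i$ and $w_j$.
\end{enumerate}
\end{construction}

The maximum degree of $G_{a,D}$ is $D$, and $N[u]\cup\{w_1,\dots,w_a\}$ is a clique of size $D+a+1$ in its square.

To bound the maximum average degree, give each edge weight $1$ and pass this weight to its ends. The edges $ux_i$, $uz$, $zw_j$, and $w_jy_{ij}$ give all their weight to $x_i$, $z$, $w_j$, and $y_{ij}$, respectively. The edge $x_iy_{ij}$ gives $\frac1{a+1}$ to $x_i$ and $\frac a{a+1}$ to $y_{ij}$. No vertex receives more than $2-\frac1{a+1}$, so
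\begin{equation}\label{eq:lower}
\mad(G_{a,D})\le4-\frac{2}{a+1}\qquad\text{and}\qquad\omega(G_{a,D}^2)\ge D+a+1 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor}, assuming Theorem~\ref{thm:Main}]
Put $c=\lfloor\frac2{4-m}\rfloor$. Then $c\ge1$ and $4-\frac2c\le m<4-\frac2{c+1}$. The upper bound is Theorem~\ref{thm:Main} with $\eps=4-\frac2{c+1}-m$. The lower bound is~\eqref{eq:lower} with $a=c-1$.
\end{proof}

Correspondence coloring was introduced by Dvo\v{r}\'ak and Postle~\cite{DP}.

\begin{definition}\label{def:cover}
A \emph{cover} of a graph $J$ consists of a list $L(v)$ of colors for each vertex $v$ and a matching, not necessarily perfect, between $L(v)$ and $L(w)$ for each edge $vw$. A \emph{coloring} of the cover chooses a color from each list so that the colors chosen at the ends of an edge are never matched. The number $\chidp(J)$ is the least $k$ such that every cover of $J$ with lists of size at least $k$ has a coloring.
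\end{definition}

Matching equal colors gives list coloring, so $\omega\le\chi\le\chi_\ell\le\chidp$. Given a partial coloring and an uncolored vertex $v$, let $A(v)$ be the set of \emph{available} colors at $v$, namely those not matched to the color of a colored neighbor.

\begin{remark}\label{rem:avail}
Let $v$ and $w$ be adjacent uncolored vertices. Coloring $w$ removes at most one color from $A(v)$. If $|A(w)|>|A(v)|$, then some color of $A(w)$ is matched to no color of $A(v)$, so $w$ can be colored without changing $A(v)$.
\end{remark}

The only outside result needed for our proofs is the following theorem of Haxell.

\begin{theorem}[\cite{Haxell}]\label{thm:Haxell}
Let $d\ge1$, and let $V_1,\dots,V_r$ be pairwise disjoint sets of vertices in a graph of maximum degree at most $d$. If $|V_i|\ge2d$ for all $i$, then some independent set contains a vertex of each $V_i$.
\end{theorem}

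\section{Proof of Theorem~\ref{thm:Main}}\label{sec:proof}

Set
\[
\eta=\frac1{c+1},\qquad K=\left\lceil\frac{32}{\eps}\right\rceil,\qquad B=K^2,\qquad T=8B^4,\qquad D_0=KT=8K^9 .
\]
Suppose that $G$ satisfies the hypotheses and that some cover of $G^2$ with lists of size at least $D+c$ has no coloring. Choose an inclusion-minimal set $S\subseteq V(G)$ such that the restriction of the cover to $G^2[S]$ has no coloring.

Delete the edges of $G$ with no end in $S$, and then delete the vertices outside $S$ of degree at most one. This preserves every path of length at most two between vertices of $S$, so it does not change $G^2[S]$. It also does not increase $\Delta$ or $\mad$. From now on $G$ denotes the resulting graph. We have the following.
\begin{enumerate}[(a)]
\item Every proper subset of $S$ can be colored. In particular, every vertex of $G^2[S]$ has degree at least $D+c$.
\item Every vertex outside $S$ has at least two neighbors in $G$, and all its neighbors lie in $S$.
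\end{enumerate}
Neighbors and degrees refer to $G$ unless another graph is named.

\medskip
\noindent{\bf [Outline of the proof of Theorem~\ref{thm:Main}]}
\begin{itemize}
\item We consider the low-degree vertices of $S$ with at most one high-degree neighbor. Each of them has a neighbor of degree at least $D/2$, called its hub. Grouping them by hub gives cliques of $G^2$ with few edges between them (Subsection~\ref{sub:one}).
\item We show that such a system of cliques can be colored if each clique has $T$ vertices with long lists. By (a), this lets us order the hubs so that, with fewer than $T$ exceptions per hub, each of these vertices has $c$ earlier neighbors in $G^2[S]$ that its hub does not account for (Subsection~\ref{sub:two}).
\item We rebuild $G$ in this order. Apart from the exceptions and the high-degree vertices, each step adds at least $2-\eta$ edges per new vertex. This contradicts the bound on $\mad(G)$ (Subsection~\ref{sub:three}).
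\end{itemize}

\subsection{Basic framework}\label{sub:one}

\begin{definition}
A vertex is \emph{heavy} if its degree is at least $K$, and \emph{light} otherwise. Let $H$ be the set of heavy vertices. Let $S_1$ be the set of light vertices of $S$ with at most one heavy neighbor, and let $S_2$ be the set of the other light vertices of $S$.
\end{definition}

Thus $S$ is the disjoint union of $S\cap H$, $S_1$, and $S_2$.

\begin{claim}\label{claim:hub}
Every $x\in S_1$ has exactly one heavy neighbor $h(x)$, and $d_G(h(x))\ge D/2$. Let $X(x)$ be the set of neighbors of $x$ in $G^2[S]$ that lie outside $N_G[h(x)]$. Then $|X(x)|\le B$, and each vertex of $X(x)$ is a light neighbor of $x$ or is adjacent to one.
\end{claim}

\begin{proof}
The vertex $x$ has at most $K-1$ light neighbors, and each has at most $K-2$ neighbors besides $x$. So at most $(K-1)^2\le B$ vertices other than $x$ are light neighbors of $x$ or are adjacent to one. Since $B<D$, property (a) shows that $x$ has a heavy neighbor $h(x)$. It is unique because $x\in S_1$.

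Every neighbor of $x$ in $G^2$ outside $N_G[h(x)]$ is among the vertices just counted, which proves the statements about $X(x)$. Finally, (a) gives $D+c\le d_G(h(x))+B$, and hence $d_G(h(x))\ge D-B\ge D/2$.
\end{proof}

We call $h(x)$ the \emph{hub} of $x$. For a hub $u$, put $Q_u=\{x\in S_1:h(x)=u\}$.

\begin{claim}\label{claim:partition}
The sets $Q_u$ partition $S_1$ into cliques of $G^2$. Each $x\in Q_u$ has at most $B$ neighbors in $G^2[S_1]$ outside $Q_u$.
\end{claim}

\begin{proof}
The first statement holds because $Q_u\subseteq N_G(u)$. A vertex of $S_1\setminus Q_u$ is light and its only heavy neighbor is not $u$, so it lies outside $N_G[u]$. If it is adjacent to $x$ in $G^2$, then it belongs to $X(x)$. Now apply Claim~\ref{claim:hub}.
\end{proof}

\subsection{The hubs have a good order}\label{sub:two}

The next lemma does not involve $G$. In its proof we repeatedly color two neighbors of a vertex so that together they cost it only one color, a device familiar from proofs of Brooks' theorem.

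\begin{lemma}\label{lem:cliques}
Let $B$ be a positive integer. Let $J$ be a graph whose vertex set is partitioned into cliques $Q_1,\dots,Q_r$, such that each vertex has at most $B$ neighbors outside its own clique. Suppose that a cover of $J$ satisfies, for every $i$,
\begin{enumerate}[(1)]
\item $|L(x)|\ge|Q_i|-B$ for all $x\in Q_i$, and
\item $|L(x)|\ge|Q_i|$ for at least $8B^4$ vertices $x\in Q_i$.
\end{enumerate}
Then the cover has a coloring.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the spanning subgraph of $J$ formed by the edges between different cliques. Then $\Delta(\Gamma)\le B$ and $\Delta(\Gamma^2)\le B^2$. Since $2B(B+1)\cdot2B^2\le8B^4$, each $Q_i$ contains $2B(B+1)$ disjoint sets of $2B^2$ vertices with $|L(x)|\ge|Q_i|$. Apply Theorem~\ref{thm:Haxell} to $\Gamma^2$ and to all these sets, over all $i$. It selects one vertex from each set so that
\begin{equation}\label{eq:far}
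\text{any two selected vertices are at distance at least $3$ in $\Gamma$.}
\end{equation}
In each $Q_i$, declare $2B$ of the selected vertices to be \emph{final}. Divide the other $2B^2$ selected vertices among the final ones, so that each final vertex has $B$ \emph{helpers} of its own in $Q_i$.

We color one vertex at a time. At any moment, let $q_i$ be the number of uncolored vertices in $Q_i$, and let $\gamma(x)$ be the number of colored $\Gamma$-neighbors of $x$. Every uncolored $x\in Q_i$ satisfies
\begin{equation}\label{eq:avail}
|A(x)|\ge|L(x)|-(|Q_i|-q_i)-\gamma(x)\ge q_i-2B .
\end{equation}
The final vertices are colored last. Until then, an uncolored nonfinal vertex of $Q_i$ always has an available color by~\eqref{eq:avail}, because $q_i\ge2B+1$. We maintain the following property, which holds at the start:
\begin{equation}\label{eq:inv}
|A(x)|\ge q_i\quad\text{for every $i$ and every uncolored final vertex $x\in Q_i$.}
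\end{equation}
Coloring a vertex of $Q_j$ lowers $q_j$ by one and removes at most one color at each final vertex of $Q_j$. So it can violate~\eqref{eq:inv} only at a final vertex that is its $\Gamma$-neighbor.

\medskip
{\bf Step 1.} We color the $\Gamma$-neighbors of the final vertices, one after another.

Let $z$ be a $\Gamma$-neighbor of a final vertex $x\in Q_i$. By~\eqref{eq:far}, $z$ is not selected and $x$ is its only selected $\Gamma$-neighbor. Give $z$ any available color. Then~\eqref{eq:inv} can fail only at $x$, and only with $|A(x)|=q_i-1$.

Suppose that it fails. Take an uncolored helper $y$ of $x$. One exists, because $x$ has at most $B$ neighbors in $\Gamma$ and we use at most one helper for each. Every vertex colored so far is a helper or a $\Gamma$-neighbor of a final vertex, so $\gamma(y)=0$ by~\eqref{eq:far}. The first inequality in~\eqref{eq:avail} then gives $|A(y)|\ge q_i>|A(x)|$. By Remark~\ref{rem:avail}, we can color $y$ without changing $A(x)$. This lowers $q_i$ by one and restores~\eqref{eq:inv} at $x$. Since $y$ has no final $\Gamma$-neighbor, \eqref{eq:inv} now holds everywhere.

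\medskip
{\bf Step 2.} We color the remaining nonfinal vertices with arbitrary available colors. None of them has a final $\Gamma$-neighbor, so~\eqref{eq:inv} is preserved.

\medskip
{\bf Step 3.} We color the final vertices. By~\eqref{eq:inv}, each has an available color when its turn comes. No two of them are adjacent in $\Gamma$, so~\eqref{eq:inv} is preserved until the coloring is complete.
\end{proof}

We return to $G$. For a set $U$ of hubs, write $R(U)=\bigcup_{u\in U}Q_u$.

\begin{claim}\label{claim:peel}
Every nonempty set $U$ of hubs contains a hub $u$ such that fewer than $T$ vertices $x\in Q_u$ satisfy $|X(x)\setminus R(U)|\le c-1$.
\end{claim}

\begin{proof}
Suppose that $U$ contains no such hub, and put $R=R(U)$. Since $R\ne\emptyset$, we can color $S\setminus R$ by (a). Let $u\in U$ and $x\in Q_u$. Each colored neighbor of $x$ in $G^2[S]$ lies in $N_G[u]\setminus Q_u$ or in $X(x)\setminus R$. Therefore
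\begin{equation}\label{eq:lists}
\begin{aligned}
|A(x)|&\ge(D+c)-(D+1-|Q_u|)-|X(x)\setminus R|\\
&=|Q_u|+c-1-|X(x)\setminus R| .
\end{aligned}
\end{equation}
This is at least $|Q_u|-B$ for every $x\in Q_u$. By our assumption, it is at least $|Q_u|$ for at least $T=8B^4$ vertices $x\in Q_u$. By Claim~\ref{claim:partition}, Lemma~\ref{lem:cliques} applies to $G^2[R]$ with the lists $A(x)$. So the coloring extends to all of $S$, a contradiction.
\end{proof}

Let $p\ge0$ be the number of hubs. Order them as $u_1,\dots,u_p$ by taking $u_j$ to be a hub given by Claim~\ref{claim:peel} for the set of all hubs other than $u_1,\dots,u_{j-1}$. Call $x\in Q_{u_j}$ \emph{ordinary} if
\begin{equation}\label{eq:ordinary}
\left|X(x)\cap\left(H\cup S_2\cup Q_{u_1}\cup\dots\cup Q_{u_{j-1}}\right)\right|\ge c,
\end{equation}
and \emph{exceptional} otherwise. Since $X(x)\subseteq S$, the set on the left of~\eqref{eq:ordinary} equals $X(x)\setminus R(\{u_j,\dots,u_p\})$. Hence there are at most $pT$ exceptional vertices in all.

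\subsection{Final step of the proof of Theorem~\ref{thm:Main}}\label{sub:three}

For a set $W$ with $H\subseteq W\subseteq V(G)$, define
\[
\rho(W)=|E(G[W])|-(2-\eta)|W\setminus H| .
\]
Adding a light vertex with at least two neighbors in $W$ increases $\rho$. Adding a light vertex with one neighbor in $W$ decreases $\rho$ by less than $1$. The next claim is where the value $\eta=\frac1{c+1}$ is used.

\begin{claim}\label{claim:add}
Let $H\subseteq W\subseteq V(G)$, and let $x\in S_1\setminus W$ satisfy $|X(x)\cap W|\ge c$. Then there is a set $W'\supseteq W\cup\{x\}$ with $\rho(W')\ge\rho(W)$.
\end{claim}

\begin{proof}
Note that $h(x)\in W$. If $W$ also contains a light neighbor of $x$, then we take $W'=W\cup\{x\}$. So assume that it contains none.

Let $Y$ be the set of light neighbors of $x$ that have a neighbor in $W$, and put $s=|Y|$. Then $Y\cap W=\emptyset$. By Claim~\ref{claim:hub}, each vertex of $X(x)\cap W$ has a neighbor in $Y$. Thus there are at least $\max\{s,c\}$ edges between $Y$ and $W$. Let $W'=W\cup\{x\}\cup Y$. Counting these edges, the edge $xh(x)$, and the $s$ edges from $x$ to $Y$, we obtain
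\begin{align*}
\rho(W')-\rho(W)&\ge\max\{s,c\}+(s+1)-(2-\eta)(s+1)\\
&=\max\{s,c\}-\frac{c}{c+1}\,s-\frac{1}{c+1}\,c .
\end{align*}
The last expression is nonnegative, since a weighted average of $s$ and $c$ is at most their maximum.
\end{proof}

\begin{claim}\label{claim:total}
$\rho(V(G))\ge-pT$.
\end{claim}

\begin{proof}
Start with $W=H\cup S_2$. Each vertex of $S_2$ has at least two neighbors in $H$, so $\rho(W)\ge0$. Go through the vertices of $Q_{u_1}$, then those of $Q_{u_2}$, and so on, treating each vertex $x$ as follows.
\begin{itemize}
\item If $x$ is already in $W$, do nothing.
\item If $x\notin W$ is exceptional, add it to $W$. Since $h(x)\in W$, this decreases $\rho$ by less than $1$.
\item If $x\notin W$ is ordinary, then $|X(x)\cap W|\ge c$ by~\eqref{eq:ordinary}, because $W$ contains all the earlier cliques. Replace $W$ by the set $W'$ of Claim~\ref{claim:add}.
\end{itemize}
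At the end, $S\cup H\subseteq W$ and $\rho(W)\ge-pT$. By (b), each vertex still outside $W$ has at least two neighbors in $W$. Adding these vertices does not decrease $\rho$.
\end{proof}

Let $n=|V(G)|$. Since $\mad(G)<4$, the degrees of $G$ sum to less than $4n$. Heavy vertices have degree at least $K$, and hubs have degree at least $D/2$. As $D\ge KT$, it follows that
\[
|H|<\frac{4n}{K}\qquad\text{and}\qquad pT<\frac{8nT}{D}\le\frac{8n}{K}.
\]
Claim~\ref{claim:total} now gives
\[
|E(G)|\ge(2-\eta)(n-|H|)-pT>(2-\eta)n-\frac{16n}{K}.
\]
Consequently
\[
\mad(G)\ge\frac{2|E(G)|}{n}>4-2\eta-\frac{32}{K}\ge4-\frac2{c+1}-\eps,
\]
contrary to the hypothesis. Theorem~\ref{thm:Main} follows.\qed

\section{Remark}\label{sec:remark}

An \emph{injective coloring} of $G$ is a coloring of the graph $G^{(2)}$ in which two vertices are adjacent exactly when they have a common neighbor in $G$. It was shown in~\cite{BLP} that lists of size $\Delta(G)$ suffice for such a coloring if $\mad(G)\le m<3$ and $\Delta(G)$ is large. Our argument gives the exact bound for every $m$ in $[2,4)$.

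\begin{theorem}
Let $2\le m<4$ and let $D$ be sufficiently large. Over all graphs $G$ with $\mad(G)\le m$ and $\Delta(G)\le D$, each of $\omega$, $\chi$, $\chi_\ell$, and $\chidp$ of $G^{(2)}$ has maximum value $D+\lfloor\frac2{4-m}\rfloor-1$.
\end{theorem}

\begin{proof}
Let $c=\lfloor\frac2{4-m}\rfloor$ and $\eps=4-\frac2{c+1}-m$. For the upper bound, repeat Section~\ref{sec:proof} with $G^{(2)}$ in place of $G^2$, with $D+c-1$ in place of $D+c$, and with open neighborhoods of hubs in place of closed ones. Only two computations change. In Claim~\ref{claim:hub} we get $D+c-1\le d_G(h(x))-1+B$, which is the same inequality as before. In~\eqref{eq:lists} we get
\[
|A(x)|\ge(D+c-1)-(D-|Q_u|)-|X(x)\setminus R|,
\]
which is again the same bound. The set $X(x)$ may now contain $h(x)$. Each of its vertices is still adjacent to a light neighbor of $x$, and this is all that Claim~\ref{claim:add} uses.

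For the lower bound, take $G_{a,D}$ with $a=c-1$ and subdivide the edge $uz$ by a new vertex $x_D$. Any two of $x_1,\dots,x_D,w_1,\dots,w_a$ have a common neighbor, so they form a clique of size $D+c-1$. Let the edges $ux_D$ and $x_Dz$ give their weight to $x_D$ and $z$, respectively. The argument for~\eqref{eq:lower} then shows that the maximum average degree is at most $4-\frac2c\le m$.
\end{proof}

We have not tried to optimize $D_0$ in Theorem~\ref{thm:Main}. By~\eqref{eq:lower} the theorem fails for $\eps=0$, and it would be interesting to know whether $D_0=O(1/\eps)$ suffices for each fixed $c$.

\begin{thebibliography}{99}

\bibitem{BCP} M. Bonamy, D. W. Cranston, and L. Postle, Planar graphs of girth at least five are square $(\Delta+2)$-choosable, \emph{J. Combin. Theory Ser. B} 134 (2019), 218--238.

\bibitem{BLP} M. Bonamy, B. L\'ev\^eque, and A. Pinlou, List coloring the square of sparse graphs with large degree, \emph{European J. Combin.} 41 (2014), 128--137.

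\bibitem{BLP2} M. Bonamy, B. L\'ev\^eque, and A. Pinlou, Graphs with maximum degree $\Delta\ge17$ and maximum average degree less than $3$ are list $2$-distance $(\Delta+2)$-colorable, \emph{Discrete Math.} 317 (2014), 19--32.

\bibitem{Cranston} D. W. Cranston, Coloring, list coloring, and painting squares of graphs (and other related problems), arXiv:2210.05915.

\bibitem{CY} D. W. Cranston and G. Yu, Cliques in squares of graphs with maximum average degree less than $4$, \emph{J. Graph Theory} (2024).

\bibitem{DP} Z. Dvo\v{r}\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths $4$ to $8$, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.

\bibitem{HHMR} F. Havet, J. van den Heuvel, C. McDiarmid, and B. Reed, List colouring squares of planar graphs, arXiv:0807.3233.

\bibitem{Haxell} P. E. Haxell, A note on vertex list colouring, \emph{Combin. Probab. Comput.} 10 (2001), 345--347.

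\bibitem{HKP} H. Hocquard, S.-J. Kim, and T. Pierron, Coloring squares of graphs with mad constraints, \emph{Discrete Appl. Math.} 271 (2019), 64--73.

\bibitem{KL} S.-J. Kim and X. Lian, Tight upper bound on the clique size in the square of $2$-degenerate graphs, arXiv:2311.02914.

\bibitem{Wegner} G. Wegner, Graphs with given diameter and a coloring problem, Technical report, University of Dortmund, 1977.

\bibitem{Yancey} M. Yancey, Coloring the square of a sparse graph $G$ with almost $\Delta(G)$ colors, \emph{Discrete Appl. Math.} 214 (2016), 211--215.

\bibitem{W26} A proof of Wegner's conjecture for sufficiently large maximum degree, preprint (2026), arXiv:2612.15150.

\end{thebibliography}

\end{document}
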